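\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\R}{{\mathord{\mathbb R}}}
\newcommand{\Z}{{\mathord{\mathbb Z}}}

\begin{document}

\title[The spectral minimum of the displacement model]{The spectral minimum
of the displacement model:\\ a proof by stretching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}

\medskip
{\sl Baker, Loss and Stolz showed that the bottom of the spectrum of
$-\Delta+\sum_{i\in\Z^d}q(x-i-\omega_i)$, with reflection symmetric single
site potentials confined to their unit cells, is lowest when these
potentials gather in periodic clusters of $2^d$. We give a short proof, for
every dimension and every bounded $q$, which uses only the variational
principle and a piecewise linear change of variables.

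A trial function on one cell is turned into two new ones by deleting the
empty space on one side of the potential and stretching the empty space on
the other side. On average this preserves the squared norm and the potential
energy, and does not increase the kinetic energy. The case of equality
yields the strict form of the principle that ``bubbles tend to the
corners.''}

\section{Introduction and Main Results}

\subsection{The Displacement Model}

An electron in a crystal whose atoms have moved away from their lattice
sites is described by the operator
\[
H(\omega)=-\Delta+V_\omega,\qquad
V_\omega(x)=\sum_{i\in\Z^d}q(x-i-\omega_i),
\]
in $L^2(\R^d)$, $d\ge1$. Throughout, $q\in L^\infty(\R^d)$ is real, even in
each variable separately, and supported in $[-r,r]^d$, where $0<r<\frac12$.
Nothing is assumed about its sign. A configuration
$\omega=(\omega_i)_{i\in\Z^d}$ is any family of points of
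\[
A:=[-d_{max},d_{max}]^d,\qquad d_{max}:=\tfrac12-r.
\]
Thus the $i$-th term of $V_\omega$ vanishes almost everywhere outside the
cell $i+\Lambda_0$, where $\Lambda_0=(-\frac12,\frac12)^d$.

The operator $H(\omega)$ is not monotone in the displacements, so it is not
evident which configuration has the lowest energy. The answer is the main
result of Baker, Loss and Stolz \cite[Theorem~1.1]{BLS1}.

\begin{theorem}\label{thm:main}
Let $\omega^{min}_i=((-1)^{i_1}d_{max},\ldots,(-1)^{i_d}d_{max})$ for
$i\in\Z^d$. Then
\[
\inf\sigma(H(\omega^{min}))=\inf_\omega\,\inf\sigma(H(\omega)).
\]
\end{theorem}

Lott and Stolz \cite{LS} had conjectured the one-dimensional case and proven
it in part. For independent, identically distributed displacements whose
distribution has support $A$, the theorem identifies the bottom of the
almost sure spectrum. It was the starting point for the study of all
periodic minimizers in \cite{BLS2} and for the proof of localization by
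Klopp, Loss, Nakamura and Stolz \cite{KLNS1}; see the survey \cite{KLNS2}.
Our purpose is to give an elementary and self-contained proof.

\subsection{Bubbles tend to the corners}

As in \cite{BLS1}, the question is reduced to one about a single potential,
or ``bubble,'' in a single cell. For $a\in A$ put $q_a(x)=q(x-a)$ and
\begin{equation}\label{eq:cell}
Q_a(u)=\int_{\Lambda_0}\bigl(|\nabla u|^2+q_au^2\bigr)\,dx,\qquad
E_0(a)=\inf_{0\ne u\in H^1(\Lambda_0)}\frac{Q_a(u)}{\|u\|^2},
\end{equation}
where $\|\cdot\|$ is the $L^2$-norm. Thus $E_0(a)$ is the lowest Neumann
eigenvalue of $-\Delta+q_a$ on $\Lambda_0$. We write
$a^{min}=(d_{max},\ldots,d_{max})$.

\begin{theorem}\label{thm:corner}
If $a,b\in A$ and $|a_j|\le|b_j|$ for all $j$, then $E_0(a)\ge E_0(b)$. In
particular, $E_0(a)\ge E_0(a^{min})$ for all $a\in A$.
\end{theorem}

This inequality carries the difficulty of Theorem~\ref{thm:main}, and we
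know of two earlier approaches to it. In \cite{BLS1} the positive ground
state is extended periodically along a tube, shifted, and cut into cells
again. This compares equally spaced positions of the bubble. Unique
continuation makes the comparison strict, an induction gives monotonicity on
a dense set of positions, and continuity of $E_0(a)$, proven by resolvent
estimates, completes the argument. Nichols and Stolz \cite{NS} adapted this
method to lattice operators. The second approach \cite[Section~2]{KLNS1}
assumes that $q$ is smooth and derives a differential inequality for
$E_0(a)$ from second order perturbation theory. It also gives information on
$\nabla E_0(a)$, which is needed for localization.

The proof below works directly with an arbitrary trial function. In a given
coordinate direction there is an empty slab on each side of the bubble.
Delete one of these slabs and stretch the other until the cell has regained
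its width. This moves the bubble outwards, to the right or to the left. If
each of the two choices is weighted in proportion to the width of the slab
that it keeps, then on average every part of the original cell is counted
exactly once. Since stretching only reduces derivatives, one of the two
choices is at least as good as the function we started with. In particular,
our proof of Theorem~\ref{thm:main} involves no eigenfunctions. It needs no
positivity, unique continuation, Floquet theory, or regularity of $E_0(a)$
in $a$.

Transplanting trial functions by a change of variables is a classical
device; see P\'olya and Schiffer \cite{PS}. It is well known that stretching
a whole domain lowers the eigenvalues of the Neumann Laplacian, e.g.\
\cite[Appendix~B]{CFHLLS}, and averages over families of transplantations
have been used by Laugesen and Siudeja \cite{LaSi}. The idea of comparing a
position of the bubble with the better of two others is already in
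\cite{BLS1}. What we have not found in the literature is the pair of partial
stretchings and the identity \eqref{eq:average} which they satisfy.

Although it is not needed for Theorem~\ref{thm:main}, the case of equality
also gives the sharper result \cite[Theorem~1.3]{BLS1}. By the
\emph{exterior} of a compact set we mean the union of the unbounded
components of its complement in $\R^d$.

\begin{theorem}\label{thm:strict}
Exactly one of the following holds.
\begin{itemize}
\item[(i)] The inequality $E_0(a)\ge E_0(b)$ in Theorem~\ref{thm:corner} is
strict as soon as $|a_j|<|b_j|$ for some $j$. In particular, $0$ is the only
maximizer of $E_0$, and the minimizers are the $2^d$ corners of $A$.
\item[(ii)] For every $a\in A$ one has $E_0(a)=0$, and the ground state is
constant in the exterior of the support of $q_a$.
\end{itemize}
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

Since all potentials are real, it suffices to consider real functions. The
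only fact from spectral theory used in Sections~\ref{sec:reduction} and
\ref{sec:corner} is the variational principle: for bounded real $V$,
\begin{equation}\label{eq:var}
\inf\sigma(-\Delta+V)=\inf_{0\ne f\in H^1(\R^d)}
\frac{\int_{\R^d}(|\nabla f|^2+Vf^2)\,dx}{\int_{\R^d}f^2\,dx}.
\end{equation}
We also use that $C^1(\overline{\Lambda_0})$ is dense in $H^1(\Lambda_0)$,
and that a bi-Lipschitz change of variables preserves $H^1$ and obeys the
chain rule almost everywhere. Finally, the substitution $x_j\mapsto-x_j$ in
\eqref{eq:cell} and the symmetry of $q$ show that $E_0(a)$ is even in each
$a_j$.

\section{Theorem~\ref{thm:corner} implies Theorem~\ref{thm:main}}
\label{sec:reduction}

This step is the bracketing and reflection argument of
\cite[Section~3]{BLS1}, whose authors attribute the underlying ideas to
M.~Levitin. We use a standard cutoff in place of Floquet theory.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
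Let $\omega$ be any configuration, let $f\in H^1(\R^d)$, and put
$f_i(y)=f(i+y)$ for $y\in\Lambda_0$. By Theorem~\ref{thm:corner},
\[
\int_{\R^d}\bigl(|\nabla f|^2+V_\omega f^2\bigr)\,dx
=\sum_{i\in\Z^d}Q_{\omega_i}(f_i)\ge E_0(a^{min})\int_{\R^d}f^2\,dx.
\]
Hence $\inf\sigma(H(\omega))\ge E_0(a^{min})$. It remains to prove the
reverse inequality for $\omega=\omega^{min}$.

Let $u\in C^1(\overline{\Lambda_0})$ with $\|u\|=1$, and extend it by
reflections:
\[
U(i+y)=u(S_iy),\qquad S_iy:=((-1)^{i_1}y_1,\ldots,(-1)^{i_d}y_d),
\]
for $i\in\Z^d$ and $y\in\overline{\Lambda_0}$. The definitions agree on
common faces, so $U$ is bounded and Lipschitz. As
$S_i\omega_i^{min}=a^{min}$ and $q\circ S_i=q$, we also have
$V_{\omega^{min}}(i+y)=q_{a^{min}}(S_iy)$ for $y\in\Lambda_0$. Thus on every
cell $U$ has norm $1$ and energy $Q_{a^{min}}(u)$.

Multiply $U$ by the cutoff
$\max\{0,1-\operatorname{dist}(x,(2n+1)\Lambda_0)\}$. The product equals $U$
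on $(2n+1)^d$ cells. It vanishes on all but $O(n^{d-1})$ of the other cells,
and there it is bounded, together with its gradient, uniformly in $n$. So
\eqref{eq:var} gives
\[
\inf\sigma(H(\omega^{min}))\le
\frac{(2n+1)^d\,Q_{a^{min}}(u)+O(n^{d-1})}{(2n+1)^d+O(n^{d-1})}.
\]
Let $n\to\infty$ and then take the infimum over $u$.
\end{proof}

\section{Proof of Theorem~\ref{thm:corner}}\label{sec:corner}

We may change one coordinate at a time, say the first. Write $x=(x_1,x')$
and
\[
a=(t,a'),\qquad b^\pm=(\pm c,a'),\qquad |t|<c\le d_{max}.
\]
Since $E_0$ is even in each variable, it is enough to show that
\begin{equation}\label{eq:min}
E_0(a)\ge\min\{E_0(b^+),E_0(b^-)\}.
\end{equation}

Put $\rho=\frac12-c\ge r$ and $\theta=\frac{c+t}{2c}\in(0,1)$, and cut
$\Lambda_0$ into the three slabs
\[
L=\{x_1<t-\rho\},\qquad M=\{|x_1-t|<\rho\},\qquad R=\{x_1>t+\rho\}.
\]
The potential $q_a$ vanishes on $L$ and $R$, which have widths $2c\theta$
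and $2c(1-\theta)$. Define $T_\pm:\Lambda_0\to\Lambda_0$ by
$T_\pm(x)=(\tau_\pm(x_1),x')$, where
\begin{align*}
\tau_+(s)&=\begin{cases}
-\frac12+\theta\,(s+\frac12), & s\le-\frac12+2c,\\
s+t-c, & s\ge-\frac12+2c,
\end{cases}\\[1ex]
\tau_-(s)&=\begin{cases}
s+t+c, & s\le\frac12-2c,\\
\frac12-(1-\theta)(\frac12-s), & s\ge\frac12-2c.
\end{cases}
\end{align*}
Thus $T_+$ compresses the leftmost slab of width $2c$ onto $L$ and
translates the rest of the cell onto $M$. Likewise $T_-$ compresses the
rightmost slab of width $2c$ onto $R$ and translates the rest onto $M$. Both
maps are bi-Lipschitz onto their images. For $u\in H^1(\Lambda_0)$ let
$u_\pm=u\circ T_\pm\in H^1(\Lambda_0)$; see Figure~\ref{fig:stretch}.

\begin{figure}[ht]
\centering
\setlength{\unitlength}{1pt}
\begin{picture}(305,82)
\put(0,66){$u$}
\put(25,60){\framebox(90,18){$L$}}
\put(115,60){\framebox(60,18){$M$}}
\put(175,60){\framebox(50,18){$R$}}
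\put(0,36){$u_+$}
\put(25,30){\framebox(140,18){$L$ stretched}}
\put(165,30){\framebox(60,18){$M$}}
\put(237,36){weight $\theta$}
\put(0,6){$u_-$}
\put(25,0){\framebox(60,18){$M$}}
\put(85,0){\framebox(140,18){$R$ stretched}}
\put(237,6){weight $1-\theta$}
\end{picture}
\caption{The two trial functions. The bubble travels with $M$.}
\label{fig:stretch}
\end{figure}

Almost everywhere in $\Lambda_0$ we have
\begin{equation}\label{eq:pointwise}
q_{b^\pm}=q_a\circ T_\pm,\qquad |\nabla u_\pm|\le|\nabla u|\circ T_\pm.
\end{equation}
Indeed, $T_\pm(x)-a=x-b^\pm$ on the translated part, while $q_{b^\pm}$ and
$q_a\circ T_\pm$ both vanish on the compressed part. The inequality follows
from $0<\tau_\pm'\le1$.

Next, for every $g\in L^1(\Lambda_0)$, a change of variables gives
\begin{align*}
\theta\int_{\Lambda_0}g\circ T_+&=\int_Lg+\theta\int_Mg,\\
(1-\theta)\int_{\Lambda_0}g\circ T_-&=\int_Rg+(1-\theta)\int_Mg.
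\end{align*}
Adding these, we find
\begin{equation}\label{eq:average}
\int_{\Lambda_0}g
=\theta\int_{\Lambda_0}g\circ T_++(1-\theta)\int_{\Lambda_0}g\circ T_-.
\end{equation}

Let $m$ be the right side of \eqref{eq:min}. Apply \eqref{eq:average} first
to $g=|\nabla u|^2+q_au^2$, using \eqref{eq:pointwise}, and then to $g=u^2$:
\begin{equation}\label{eq:chain}
\begin{split}
Q_a(u)&\ge\theta\,Q_{b^+}(u_+)+(1-\theta)\,Q_{b^-}(u_-)\\
&\ge m\bigl(\theta\|u_+\|^2+(1-\theta)\|u_-\|^2\bigr)=m\|u\|^2.
\end{split}
\end{equation}
This proves \eqref{eq:min}. The proofs of Theorems~\ref{thm:corner} and
\ref{thm:main} are complete. \qed

\section{Proof of Theorem~\ref{thm:strict}}\label{sec:strict}

Here we need the standard facts on ground states, see
\cite[Section~XIII.12]{RS}. If $B$ is a bounded open box and $W$ is bounded
and real, then the spectrum of the Neumann operator $-\Delta+W$ on $B$
begins with a simple eigenvalue $E$. Its eigenfunction $u\in H^1(B)$ can be
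chosen positive almost everywhere and satisfies
\begin{equation}\label{eq:weak}
\int_B(\nabla u\cdot\nabla\varphi+Wu\varphi)=E\int_Bu\varphi
\qquad\text{for all }\varphi\in H^1(B).
\end{equation}
Conversely, a positive $u\in H^1(B)$ which solves \eqref{eq:weak} for some
$E$ is the ground state, because it cannot be orthogonal to it.

Clearly (i) and (ii) exclude each other. Assume that (i) fails. After
relabeling the coordinates, there are $a$ and $b^\pm$ as in
Section~\ref{sec:corner} with $E_0(a)=E_0(b^+)=E_0(b^-)$. Let $u$ be the
positive ground state for the position $a$. Then equality holds in
\eqref{eq:chain}, and hence almost everywhere in \eqref{eq:pointwise}. As
$\tau_\pm'<1$ on the compressed parts, this forces
\[
\partial_1u=0\quad\text{on }L\cup R.
\]
Let $\eta=\eta(x_1)\ge0$ be smooth and nonzero, with compact support in
$(-\frac12,t-\rho)\cup(t+\rho,\frac12)$. Taking $\varphi=\eta$ in
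\eqref{eq:weak} gives $0=E_0(a)\int\eta u$, so $E_0(a)=0$. Taking
$\varphi=\eta u$ now gives $\int\eta|\nabla u|^2=0$. Since $\eta$ is
arbitrary, $\nabla u=0$ on $L\cup R$.

Let $K=(-r,r)^d$ and $\Omega=\Lambda_0\setminus(a+\overline K)$. On $\Omega$
the function $u$ is harmonic, hence real analytic. If $d\ge2$, then $\Omega$
is connected. If $d=1$, it consists of two intervals, which contain $L$ and
$R$ respectively. In both cases $\nabla u=0$ on all of $\Omega$.

Therefore the left side of \eqref{eq:weak} reduces to an integral over
$a+K$. Every function in $H^1(a+K)$ extends to one in $H^1(\Lambda_0)$, so
the positive function $w=u(\cdot+a)|_K$ satisfies
\begin{equation}\label{eq:small}
\int_K(\nabla w\cdot\nabla\varphi+qw\varphi)=0
\qquad\text{for all }\varphi\in H^1(K).
\end{equation}
It is thus the Neumann ground state on $K$ and, by simplicity, even in each
variable. It follows that the trace of $w$ on $\partial K$ is a single
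constant $\gamma>0$. For $d=1$ this is just $w(-r)=w(r)$. For $d\ge2$ let
$\gamma$ be the value of $u$ on $\Omega$. Since $2r<1$, at least one of any
two opposite faces of $a+K$ borders on $\Omega$, and evenness takes care of
the other.

Extend $w$ by $\gamma$ to a function in $H^1_{loc}(\R^d)$. For any $b\in A$
we have $b+K\subset\Lambda_0$, so by \eqref{eq:small} the positive function
$w(\cdot-b)$ solves \eqref{eq:weak} on $\Lambda_0$ with $W=q_b$ and $E=0$.
Hence it is the ground state, and $E_0(b)=0$. Finally, \eqref{eq:small}
shows that the extended $w$ is harmonic off the support of $q$. By
analyticity it equals $\gamma$ throughout the exterior of that support. This
is (ii). \qed

\section{Discussion: Extensions and open problems}

(i) The proof of \eqref{eq:min} makes no use of the symmetry of $q$. Taking
$c=d_{max}$ in each coordinate in turn, we see that for \emph{every} bounded
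real $q$ supported in $[-r,r]^d$ the function $E_0$ attains its minimum at
some corner of $A$. For Theorem~\ref{thm:main}, symmetry serves only to make
the corners equivalent and to permit the reflections in
Section~\ref{sec:reduction}.

(ii) Sections~\ref{sec:reduction} and \ref{sec:corner} do not use that the
energy is quadratic. With squares replaced by $p$-th powers of absolute
values, $1\le p<\infty$, they prove Theorems~\ref{thm:main} and
\ref{thm:corner} for the infimum over $W^{1,p}$ of
$\int(|\nabla u|^p+V|u|^p)\big/\int|u|^p$.

(iii) In \cite[Theorem~1.3]{BLS1} the ground state in case (ii) is said to
be constant outside the support of $q$. This has to be read as in
Theorem~\ref{thm:strict} and in \cite[Section~3]{KLNS2}, that is, without
the cavities enclosed by the support. Indeed, let $d\ge2$ and let
$0\le\chi\le1$ be smooth, radial, supported in $\{|x|<r\}$ and equal to $1$
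near $0$. Put $w=1+(x_1^2-x_2^2)\chi$ and $q=\Delta w/w$. Then case (ii)
holds and $q$ vanishes near $0$, but the ground state $w$ is not constant
there.

(iv) Our maps $T_\pm$ depend on the product structure of the cell. We have
not treated the separate result \cite[Theorem~1.4]{BLS1} on smooth strictly
convex domains, which plays no role in Theorem~\ref{thm:main}. For any cell,
the argument of Section~\ref{sec:corner} only requires a family of
$1$-Lipschitz self-maps which carry extreme positions of the bubble to the
given one, as in \eqref{eq:pointwise}, and preserve Lebesgue measure on
average, as in \eqref{eq:average}. It would be interesting to know whether
equally explicit families exist for the triangular and hexagonal cells
proposed in \cite[Section~6]{BLS1}.

\begin{thebibliography}{99}

\bibitem{BLS1} J.~Baker, M.~Loss and G.~Stolz, \emph{Minimizing the ground
state energy of an electron in a randomly deformed lattice}, Comm. Math.
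Phys. \textbf{283} (2008), 397--415; arXiv:0707.3988.

\bibitem{BLS2} J.~Baker, M.~Loss and G.~Stolz, \emph{Low energy properties
of the random displacement model}, J. Funct. Anal. \textbf{256} (2009),
2725--2740; arXiv:0808.0670.

\bibitem{CFHLLS} L.~Cavallina, K.~Funano, A.~Henrot, A.~Lemenant,
I.~Lucardesi and S.~Sakaguchi, \emph{Two extremum problems for Neumann
eigenvalues}, arXiv:2312.13747.

\bibitem{KLNS1} F.~Klopp, M.~Loss, S.~Nakamura and G.~Stolz,
\emph{Localization for the random displacement model}, Duke Math. J.
\textbf{161} (2012), 587--621; arXiv:1007.2483.

\bibitem{KLNS2} F.~Klopp, M.~Loss, S.~Nakamura and G.~Stolz,
\emph{Understanding the random displacement model: from ground-state
properties to localization}, arXiv:1107.0386.

\bibitem{LaSi} R.~S.~Laugesen and B.~A.~Siudeja, \emph{Sharp spectral bounds
on starlike domains}, J. Spectr. Theory \textbf{4} (2014), 309--347.

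\bibitem{LS} J.~Lott and G.~Stolz, \emph{The spectral minimum for random
displacement models}, J. Comput. Appl. Math. \textbf{148} (2002), 133--146.

\bibitem{NS} R.~Nichols and G.~Stolz, \emph{Spectral properties of the
discrete random displacement model}, J. Spectr. Theory \textbf{1} (2011),
123--153; arXiv:1008.1266.

\bibitem{PS} G.~P\'olya and M.~Schiffer, \emph{Convexity of functionals by
transplantation}, J. Analyse Math. \textbf{3} (1954), 245--346.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical
Physics IV: Analysis of Operators}, Academic Press, New York, 1978.

\end{thebibliography}

\end{document}
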